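# Exact bounds on the condensate fractions of bosonic binary mixtures with Josephson coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

Two hyperfine states of a Bose gas can be coupled by a coherent drive. When all interactions are equal, one-loop theory predicts that they condense together, with a locked relative phase and a temperature-independent ratio of condensate densities. We treat this problem without approximation, at all temperatures, and with unequal interactions. If the repulsive potentials differ by at most a factor $K$, the ratio lies in an explicit interval fixed by $K$, the drive and the chemical potential. The factor $K$ in the underlying inequality cannot be lowered. At $K=1$ the interval shrinks to a point, so the one-loop ratio is exact. We also prove simultaneous condensation and phase locking for every bounded, finite-range, superstable interaction, including partly attractive ones.

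## 1. Introduction

Coherently coupled Bose gases combine superfluidity with a controllable internal degree of freedom [1]. They have been realized with two hyperfine states of $^{87}$Rb [2] and of $^{39}$K [3]. The drive converts one species into the other, so only the total particle number is conserved. The composition of the condensate then results from a competition between the drive, the interactions and the temperature.

Souza, González Arenas, Barci and Linhares [4] studied this competition at the isotropic point, where the three interaction constants coincide. At one loop, and in an interval $T_r<T<T_c$, they found that both species condense, that the drive fixes their relative phase, and that their ratio does not depend on temperature. Their calculation uses an isospin rotation to two separately conserved species. No such rotation exists for unequal interactions, and they left that case open.

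Unequal interactions have been treated with Gross–Pitaevskii and Bogoliubov theory [5], stochastic classical fields [6] and the Hartree–Fock–Bogoliubov–Popov approximation [7]. The last two give a condensate polarization that varies with temperature. A Gaussian calculation [8] concluded that an asymmetric mixture has no sharp condensation temperature, only a crossover. Among exact results, there are polarization theorems for spin-independent forces [9], multicomponent Hugenholtz–Pines identities [10], and Tasaki's theorem on phase locking in the ground state of two identical tunnel-coupled lattice gases [11]. To our knowledge, no exact bound on the condensate ratio has been given for unequal interactions.

In this paper we obtain such bounds. The main results are Eqs. (15), (19) and (20). They show that the exact ratio equals that of a free atom with a shifted level splitting, and they bound the shift uniformly in temperature. No weak-coupling or low-density assumption is made, and the critical region is included.

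We use Ginibre's world-line representation [12] and standard inequalities for Duhamel functions [13]. Comparing components through a diffusion that switches between them is a known idea for cooperative elliptic systems [14]. The Harnack constants obtained there depend on bounds on the potentials, whereas the potential felt by an atom in a gas is unbounded. The new ingredient here is the function (11), whose decrease requires only a bound on a *ratio* of potentials.

Section 2 defines the model, and Section 3 identifies the relevant inequality at mean-field level. Section 4 proves it with all fluctuations included, and Section 5 applies it to the condensate fractions. Section 6 treats interactions of either sign. Section 7 covers the ground state and optimality, and Section 8 discusses the results. An appendix derives the world-line formula.

## 2. A binary mixture with general two-body interactions

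We take two Bose fields in a periodic box of volume $V=L^d$, with $\hbar=k_B=1$ and

$$
H=\int\! dx\Big[\sum_{a=1,2}\psi_a^\dagger\Big(-\frac{\nabla^2}{2m}\Big)\psi_a-\Omega_R(\psi_1^\dagger\psi_1-\psi_2^\dagger\psi_2)-\nu\,\psi_2^\dagger\psi_1-\nu^*\psi_1^\dagger\psi_2\Big]+U. \tag{1}
$$

Here $U=\sum_{i<j}v_{s_is_j}(x_i-x_j)$, and $s_i\in\{1,2\}$ is the species of atom $i$. As in Ref. [4], $\Omega_R$ is the diagonal one-body coupling and $\nu=|\nu|e^{i\alpha}\neq0$ is the off-diagonal one. We absorb $e^{i\alpha}$ into $\psi_2$ and from now on take $\nu>0$. A positive correlation between the new fields means a relative phase $\alpha$ between the original ones.

The potentials $v_{ab}=v_{ba}$ are even, bounded and of finite range. We assume superstability [15]:

$$
U\ge\sigma S-\sigma'N,\qquad S=\sum_\Delta N_\Delta^2, \tag{2}
$$

where $N_\Delta$ counts the atoms in the cells of a grid with spacing of order one, and $\sigma>0$ and $\sigma'$ do not depend on $L$. This holds, for example, if all $v_{ab}\ge0$ and $v_{11},v_{22}$ exceed a positive constant near the origin. We write $\bar v=\max_{a,b}|v_{ab}|$ and $g=\int\bar v\,dx$.

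Averages are taken in the Gibbs state of $H_\mu=H-\mu N$ at $T=1/\beta$, and $\rho=\langle N\rangle/V$. The internal one-body part of $H_\mu$ is $-B$, with

$$
B=\begin{pmatrix}\mu_1&\nu\\ \nu&\mu_2\end{pmatrix},\qquad \mu_{1,2}=\mu\pm\Omega_R. \tag{3}
$$

The largest eigenvalue of $B$ is $\lambda=\mu+\Omega_{\rm eff}$, where $\Omega_{\rm eff}=\sqrt{\Omega_R^2+\nu^2}$. Thus $\lambda$ is the chemical potential measured from the bottom of the one-particle spectrum.

With the zero modes $A_a=V^{-1/2}\int\psi_a\,dx$, the condensate matrix is

$$
n_{ab}=\lim_{L\to\infty}\langle A_a^\dagger A_b\rangle/V. \tag{4}
$$

The limit is taken at fixed $T>0$, along any sequence on which $\mu$, $\rho$ and these ratios converge. The condensate densities are $n_{11}$ and $n_{22}$, and $n_{12}$ measures their mutual coherence. The kernel of $e^{-\beta H_\mu}$ is nonnegative in the position–species basis (see the Appendix), so $n_{12}=n_{21}\ge0$.

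For repulsive interactions, $v_{ab}\ge0$, we measure the anisotropy by two numbers $K_1,K_2\ge1$ such that, for all $x$,

$$
\max_b v_{1b}(x)\le K_1\min_b v_{2b}(x),\qquad \max_b v_{2b}(x)\le K_2\min_b v_{1b}(x). \tag{5}
$$

Any model $v_{ab}=g_{ab}v(x)$ with $v\ge0$ and $g_{ab}>0$ qualifies, miscible or not. One may then take both constants equal to $\max g_{ab}/\min g_{ab}$. The isotropic point is $K_1=K_2=1$.

## 3. Mean-field approximation

This section motivates the result and fixes notation. For $t>0$ define

$$
w_1(t)=\mu_1+\nu t,\qquad w_2(t)=\mu_2+\nu/t. \tag{6}
$$

For a uniform positive condensate $(\phi_1,\phi_2)$ with $t=\phi_2/\phi_1$, the Gross–Pitaevskii equations read $w_a(t)=\sum_b\phi_b^2\int v_{ab}\,dx$. Condition (5) then gives

$$
w_1(t)\le K_1w_2(t),\qquad w_2(t)\le K_2w_1(t). \tag{7}
$$

Since $w_1$ increases and $w_2$ decreases, (7) is equivalent to $r_-\le t\le r_+$, where $r_\pm$ are the unique positive roots of

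$$
\mu_1+\nu r_+=K_1(\mu_2+\nu/r_+),\qquad \mu_2+\nu/r_-=K_2(\mu_1+\nu r_-). \tag{8}
$$

At the isotropic point both roots equal the free-atom value $r_0=(\Omega_{\rm eff}-\Omega_R)/\nu$, for which $w_1(r_0)=w_2(r_0)=\lambda$.

Beyond mean field this argument fails. The potential felt by an atom becomes an operator, and the two equations of motion average it with different weights. An inequality between the operators does not pass directly to those averages. We now show that (7) survives nevertheless.

## 4. Effect of fluctuations

Consider the static Green function, tested against a smooth positive periodic function $h$:

$$
\chi_{ab}[h]=\int\! dx\,h(x)\int_0^\beta\! d\tau\,\big\langle e^{\tau H_\mu}\psi_a(x)e^{-\tau H_\mu}\psi_b^\dagger(0)\big\rangle.
$$

For $h=1$ this is the real symmetric zero-momentum susceptibility $\chi_{ab}$.

The Appendix expresses it in terms of one open world line, of arbitrary duration $\ell$, moving through a gas of closed ones:

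$$
\chi_{ab}[h]=\int_0^\infty\! d\ell\;\mathbb E\big[h(X_\ell)f_a(\ell)\big],\qquad
f_a(\ell)=\mathbb E_s\Big[\delta_{s_\ell,a}\,e^{\int_0^\ell(\mu_{s_\tau}+\nu-W_\tau)d\tau}\Big]. \tag{9}
$$

Here $\mathbb E$ averages over the closed lines and over an independent Brownian path $X$, which starts at $0$ and has generator $\nabla^2/2m$. The average $\mathbb E_s$ is over the species $s_\tau$ of the open line, which starts at $b$ and flips at rate $\nu$.

The energy $W_\tau=\sum_jv_{s_\tau\sigma_j}(X_\tau-y_j)$ contains two kinds of partners $(y_j,\sigma_j)$. These are the atoms of the closed lines at time $\tau$ modulo $\beta$, and the earlier points $(X_{\tau-k\beta},s_{\tau-k\beta})$, $1\le k\le\tau/\beta$, of the open line itself.

**Reduction to two levels.** Fix the closed lines and $X$. Then $W_\tau$ is bounded on finite intervals and depends only on the species history up to time $\tau$. Differentiating (9) gives, for almost every $\ell$,

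$$
\dot f_a=(Bf)_a-\overline W_a(\ell)f_a,\qquad f_a(0)=\delta_{ab}. \tag{10}
$$

Here $\overline W_a$ is the mean of $W_\ell$ over histories ending in $a$, with the positive weights in (9).

The positions $y_j$ are the same for all species histories. Under condition (5), therefore,

$$
0\le\overline W_1\le\sum_j\max_cv_{1c}(X_\ell-y_j)\le K_1\sum_j\min_cv_{2c}(X_\ell-y_j)\le K_1\overline W_2.
$$

This is all we shall use about the many-body problem.

**A Lyapunov function.** Let $K=K_1>1$ and $r=r_+$, and set

$$
q=\frac1{K-1},\qquad p=q+1=Kq,\qquad R=r+\frac Kr+\frac{K|\mu_2|}{\nu}.
$$

On the quadrant $f_1,f_2\ge0$ define

$$
\Phi(f)=\begin{cases}f_2^{\,p}f_1^{-q},&f_2\le Rf_1,\\[2pt] pR^qf_2-qR^pf_1,&f_2\ge Rf_1.\end{cases} \tag{11}
$$

This function is nonnegative, homogeneous of degree one, and continuously differentiable away from the origin. With $t=\min(f_2/f_1,R)$, its derivatives are $\partial_1\Phi=-qt^p$ and $\partial_2\Phi=pt^q$.

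Since $tf_1\le f_2$, the interaction terms of (10) contribute to $\dot\Phi$ the amount

$$
qt^p\,\overline W_1f_1-pt^q\,\overline W_2f_2\le qt^qf_2\,(\overline W_1-K\overline W_2)\le0. \tag{12}
$$

So the interactions can only lower $\Phi$, however strong they are.

The one-body terms contribute

$$
J(f)=pt^q(\mu_2f_2+\nu f_1)-qt^p(\mu_1f_1+\nu f_2).
$$

Suppose first that $f_2\le Rf_1$. Equation (8) gives $\mu_1-K\mu_2=\nu(K/r-r)$, and $J$ factorizes:

$$
J(f)=-\gamma(t)\,(f_2-rf_1),\qquad\gamma(t)=q\nu\,t^q\,(t+K/r).
$$

The function $\gamma$ is increasing, and $f_2-rf_1$ has the sign of $t-r$. Hence

$$
J(f)\le-\gamma(r)\,(f_2-rf_1). \tag{13}
$$

In the remaining cone $f_2\ge Rf_1$, both sides of (13) are linear in $f$, so it suffices to check the two edges. The edge $(1,R)$ has just been treated. On the other edge, the choice of $R$ gives

$$
J(0,1)=-qR^q(\nu R-K\mu_2)\le-qr^q\nu(r+K/r)=-\gamma(r).
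$$

Thus (13) holds on the whole quadrant, and $\dot\Phi\le-\gamma(r)(f_2-rf_1)$.

**Averaging.** Let $\nabla^2h/2m\le\epsilon h$ for some $\epsilon\ge0$. The vector $e^{\epsilon\ell}f$ solves (10) with $\mu$ replaced by $\mu+\epsilon$. If $r$, $R$, $\gamma$ and $\Phi$ are built with this shifted value, homogeneity gives

$$
\dot\Phi(f)+\epsilon\Phi(f)\le-\gamma(r)(f_2-rf_1).
$$

The quantity $\Phi(f(\ell))$ is absolutely continuous and depends on $X$ only up to time $\ell$. It is uniformly bounded on finite intervals, because $W\ge0$. Itô's formula for $h(X_\ell)\Phi(f(\ell))$ therefore gives

$$
\gamma(r)\int_0^{\ell_0}\! d\ell\;\mathbb E\big[h(X_\ell)(f_2-rf_1)\big]\le h(0)\Phi(f(0))-\mathbb E\big[h(X_{\ell_0})\Phi(f(\ell_0))\big]. \tag{14}
$$

We drop the last term, which is nonpositive, and let $\ell_0\to\infty$. The integrals converge because $\chi_{ab}[h]$ is finite in a finite box. The initial values are $\Phi(1,0)=0$ and $\Phi(0,1)=pR^q$. Repeating the argument with the species exchanged, we arrive at the following statement.

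**Result 1.** *Let $v_{ab}\ge0$ satisfy (5) with $K_1,K_2>1$, and let $\nabla^2h/2m\le\epsilon h$. For every temperature and volume,*

$$
\begin{aligned}
\chi_{21}[h]&\le r_+\,\chi_{11}[h],&\qquad\chi_{22}[h]&\le r_+\,\chi_{12}[h]+C_+h(0),\\
\chi_{12}[h]&\le r_-^{-1}\chi_{22}[h],&\chi_{11}[h]&\le r_-^{-1}\chi_{21}[h]+C_-h(0).
\end{aligned} \tag{15}
$$

*Here $C_+=pR^q/\gamma(r_+)$, $C_-$ is its counterpart with the species exchanged, and all constants are evaluated at $\mu+\epsilon$. They do not depend on $T$, on $L$ or on the strength of the potentials.*

The choice $h=1$, $\epsilon=0$ will give the condensate fractions.

To resolve distances, take for $h$ the periodized function $\exp[-\sqrt{2m\epsilon}\,(1+|x-z|^2)^{1/2}]$. It is admissible because the square root is convex in $x$. Equation (15), together with $\chi_{12}[h]=\chi_{21}[h]$ from parity, then bounds the four smoothed Green functions at separation $z$ by multiples of one another. The errors are exponentially small in $|z|$. If one of these functions decays as a power, as expected at criticality or in a two-dimensional superfluid, all four decay with the same power.

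## 5. Condensate fractions

We next pass from susceptibilities to occupation numbers. The required inequalities are standard [13], and we include their short derivation.

Let $A=V^{-1/2}\int e^{-ikx}(e_1\psi_1+e_2\psi_2)\,dx$, with $e$ a real unit vector. In an eigenbasis of $H_\mu$, with eigenvalues $\mathcal E_i$ and Gibbs weights $P_i$,

$$
G(\tau)=\langle e^{\tau H_\mu}Ae^{-\tau H_\mu}A^\dagger\rangle=\sum_{i,j}P_i\,|\langle i|A|j\rangle|^2e^{-\tau(\mathcal E_j-\mathcal E_i)}.
$$

Thus $G''\ge0$ and $G'^2\le GG''$. With $n=\langle A^\dagger A\rangle$, we have $G(0)=n+1$ and $G(\beta)=n$. Put

$$
\chi=\int_0^\beta G\,d\tau,\qquad D=\int_0^\beta G''d\tau=\langle[A,[H_\mu,A^\dagger]]\rangle.
$$

Then

$$
0\le n+\tfrac12-T\chi\le\frac{\beta D}8,\qquad\chi D\ge1,\qquad\big|\langle A^\dagger[A,H_\mu]\rangle-T\big|\le D. \tag{16}
$$

The first relation follows from $n+\frac12-T\chi=\frac T2\int_0^\beta\tau(\beta-\tau)G''d\tau$. The second is the Cauchy–Schwarz inequality applied to $\int_0^\beta G'd\tau=-1$. The third follows from $\langle A^\dagger[A,H_\mu]\rangle=-G'(\beta)$ and $G'(0)\le-T\le G'(\beta)$.

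Writing $\rho_b$ for the density of species $b$, the double commutator is

$$
D=\frac{k^2}{2m}-e\cdot Be+\sum_{a,b}e_a^2\rho_b\!\int\! v_{ab}\,dx+\sum_{a,b}e_ae_b\!\int\! v_{ab}(x)e^{ikx}\langle\psi_a^\dagger(x)\psi_b(0)\rangle\,dx.
$$

Each sum is at most $g\rho$, since $|\langle\psi_a^\dagger(x)\psi_b(0)\rangle|\le\sqrt{\rho_a\rho_b}$. Therefore

$$
0\le D\le k^2/2m-e\cdot Be+2g\rho. \tag{17}
$$

Now set $k=0$. Then $D$ is bounded uniformly in $L$, and the first relation in (16), applied to all real $e$, identifies the limit of the matrix $T\chi_{ab}/V$. Taking for $e$ the top eigenvector of $B$ in (17) also bounds $\lambda$:

$$
n_{ab}=\lim_{L\to\infty}T\chi_{ab}/V,\qquad\lambda\le2g\rho. \tag{18}
$$

We multiply (15), with $h=1$, by $T/V$ and take the limit. The constants $C_\pm$ disappear, leaving

$$
r_-n_{11}\le n_{12}\le r_+n_{11},\qquad r_-n_{12}\le n_{22}\le r_+n_{12}. \tag{19}
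$$

This also holds when $K_1$ or $K_2$ equals one. Indeed, (5) remains true for larger constants, and $r_\pm$ depend continuously on them.

If $\lambda<0$, choosing $K_1,K_2>1$ gives $r_+<r_0<r_-$, and (19) forces $n_{ab}=0$. A condensate therefore requires $\lambda\ge0$.

When there is a condensate, we parametrize its amplitude ratio as that of a free atom with a renormalized splitting $\widetilde\Omega$:

$$
r_c=\sqrt{\frac{n_{22}}{n_{11}}}=\frac{\sqrt{\widetilde\Omega^2+\nu^2}-\widetilde\Omega}{\nu}.
$$

By (19), $r_-\le r_c\le r_+$, so $r_c$ satisfies (7). Moreover, $2(\Omega_R-\widetilde\Omega)=w_1(r_c)-w_2(r_c)$. For $r_c\ge r_0$ this difference lies between $0$ and $(K_1-1)w_2(r_c)\le(K_1-1)\lambda$. The case $r_c\le r_0$ is symmetric. We have proved the following.

**Result 2.** *Let $v_{ab}\ge0$ satisfy (5). At any temperature, either all $n_{ab}$ vanish or all are strictly positive. In the second case the relative phase is $\alpha$, and*

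$$
r_-^2\le\frac{n_{22}}{n_{11}}\le r_+^2,\qquad\frac{n_{12}^2}{n_{11}n_{22}}\ge\frac{r_-}{r_+},
$$

$$
-(K_1-1)\frac\lambda2\le\widetilde\Omega-\Omega_R\le(K_2-1)\frac\lambda2,\qquad0\le\lambda\le2g\rho. \tag{20}
$$

At fixed density, (20) confines the ratio to an interval that does not depend on temperature. At the isotropic point it gives, with $\tan\theta=\Omega_R/\nu$,

$$
\frac{n_{22}}{n_{11}}=\frac{(1-\sin\theta)^2}{\cos^2\theta},\qquad n_{12}^2=n_{11}n_{22}. \tag{21}
$$

This is the ratio found at one loop in Ref. [4], now exact at every coupling and temperature. (It appears there with the species interchanged and the phase shifted by $\pi$, which corresponds to the opposite sign of the one-body couplings.)

Finally, both condensates vanish identically at high temperature. If $\lambda\ge0$, then (16) and (17) give $n\ge T/(k^2/2m+2g\rho)-\frac12$ for the lower dressed mode of momentum $k$. Summing over $k$,

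$$
\rho\ge\int\!\frac{d^dk}{(2\pi)^d}\Big[\frac{T}{k^2/2m+2g\rho}-\frac12\Big]_+. \tag{22}
$$

At fixed $\rho$ this fails for large $T$. In that case $\lambda<0$ and $n_{ab}=0$.

## 6. Interactions of either sign

Condition (5) excludes attractive forces, potentials of different ranges, and the case $v_{12}=0$ of two tunnel-coupled gases. Here we drop both (5) and positivity, and keep the other assumptions of Section 2. Equations (16) and (17) remain valid. Below, $C$ denotes constants independent of $L$.

The equation of motion for the zero mode is

$$
[A_1,H_\mu]=-\mu_1A_1-\nu A_2+Q_1,\qquad Q_a=V^{-1/2}\!\int\!\hat W_a(x)\psi_a(x)\,dx, \tag{23}
$$

where $\hat W_a(x)=\sum_jv_{as_j}(x-x_j)$. The matrix $\langle A_a^\dagger[A_b,H_\mu]\rangle$ is real and symmetric, so the last relation in (16) bounds all its entries. Hence

$$
\nu\langle A_2^\dagger A_2\rangle\le|\mu_1|\langle A_2^\dagger A_1\rangle+\langle A_2^\dagger Q_1\rangle+C. \tag{24}
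$$

Let $Y(x)=\sum_j\bar v(x-x_j)$ and $Z=\int Y^2dx$. For any $M>0$ we have $\hat W_1\le Y\le M+M^{-1/2}Y^{3/2}$. This pointwise bound may be inserted in $\langle A_2^\dagger Q_1\rangle$, because the Gibbs kernel is nonnegative. The Cauchy–Schwarz inequality then gives

$$
\langle A_2^\dagger Q_1\rangle\le M\langle A_2^\dagger A_1\rangle+(MV)^{-1/2}\langle A_2^\dagger ZA_2\rangle^{1/2}\Big(\int\langle\psi_1^\dagger Y\psi_1\rangle\,dx\Big)^{1/2}. \tag{25}
$$

Since $\bar v$ is bounded and of finite range, both $Z$ and $\int\psi_1^\dagger Y\psi_1\,dx$ are at most $CS$. Removing an atom cannot increase $Z$, so

$$
A_2^\dagger ZA_2\le\int\psi_2^\dagger(y)Z\psi_2(y)\,dy\le NZ\le CNS.
$$

It remains to bound $\langle S\rangle$ and $\langle NS\rangle$. Put $c=\sigma'+\Omega_{\rm eff}$ and $F=H+cN$. This operator commutes with $N$ and $H_\mu$, and (2) gives $F\ge\sigma S\ge\sigma N$. With $\Xi$ the grand partition function,

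$$
\langle e^{\beta F/2}\rangle=\frac{\Xi(\beta/2,\,2\mu+c)}{\Xi(\beta,\mu)}\le e^{CV}.
$$

The denominator is at least one. The numerator is at most $e^{CV}$ because $S\ge N^2/(CV)$ makes the pressure finite at every chemical potential. Markov's inequality now gives $\langle F^2\rangle\le CV^2$. Consequently $\langle S\rangle\le CV$ and $\langle NS\rangle\le CV^2$.

The last term of (25) is thus at most $CVM^{-1/2}$, and (24) becomes

$$
\nu n_{22}\le(M+|\mu_1|)\,n_{12}+CM^{-1/2}.
$$

We choose $M=n_{12}^{-2/3}$, or let $M\to\infty$ if $n_{12}=0$. The same argument applies with the species exchanged.

**Result 3.** *For every bounded, finite-range, superstable interaction and every $T>0$,*

$$
\max(n_{11},n_{22})\le C\,n_{12}^{1/3}\le C\,(n_{11}n_{22})^{1/6}, \tag{26}
$$

*where $C$ may depend on $T$, $\mu$ and the Hamiltonian. If either species condenses, so does the other, and their mutual coherence is nonzero with phase $\alpha$.*

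## 7. Ground state and optimality

Condition (5) compares potentials with different partners because, at $T>0$, the open line interacts with its own past. At zero temperature a weaker condition suffices:

$$
0\le v_{1b}\le\kappa\,v_{2b}\quad(b=1,2),\qquad\kappa\ge1. \tag{27}
$$

By the Perron–Frobenius theorem, the $N$-atom Hamiltonian has a unique positive ground state $\Psi_N$, even when no permutation symmetry is imposed. This state is therefore bosonic. Let $E_N$ be its energy, and define

$$
\mu=E_{N+1}-E_N,\qquad u_a=\langle\Psi_N|A_a|\Psi_{N+1}\rangle>0.
$$

Add one distinguishable atom in the zero-momentum state $|a\rangle$ of species $a$. As $\ell\to\infty$,

$$
F_a(\ell)=\langle\Psi_N\otimes a|\,e^{-\ell(H-E_N-\mu)}\,|\Psi_N\otimes1\rangle\longrightarrow\frac{u_au_1}{N+1}.
$$

The Feynman–Kac formula gives $F_a=\mathbb E f_a$, where the other $N$ atoms now follow their stationary ground-state process. The vector $f$ obeys (10) with $\overline W_a=\sum_jv_{as_j}(X_\ell-x_j)$, and there is no self-interaction. Thus $0\le\overline W_1\le\kappa\overline W_2$.

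Equation (14), with $h=1$ and $K=\kappa$, gives $\int_0^{\ell_0}(F_2-rF_1)\,d\ell\le0$. Dividing by $\ell_0$ and letting $\ell_0\to\infty$, we find $u_2\le ru_1$. The case $\kappa=1$ follows by continuity.

**Result 4.** *Under (27), for every $N$ and $L$,*

$$
w_1(u_2/u_1)\le\kappa\,w_2(u_2/u_1). \tag{28}
$$

To test the constants, take $v_{ab}=\eta\,g_{ab}v$, with $v\ge0$ bounded below by a positive constant near the origin, and let $\eta\to0$ at fixed $L$ and $N\ge1$. The matrix element of (23) between $\Psi_N$ and $\Psi_{N+1}$, and its analogue for species 2, give $u_aw_a=\langle\Psi_N|Q_a|\Psi_{N+1}\rangle$. The ground states tend to product states with the unit spinor $e\propto(1,r_0)$. Hence

$$
w_a(u_2/u_1)=\eta\,\frac NV\Big(\int v\,dx\Big)\sum_bg_{ab}e_b^2+o(\eta). \tag{29}
$$

For $(g_{11},g_{12},g_{22})=(\kappa^2,\kappa,1)$ this gives $w_1/w_2\to\kappa$. The constant in (28) is therefore optimal for every drive.

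Next take $(g_{11},g_{12},g_{22})=(K,1,1)$, for which $K_1=K$, and set $N=1$. To first order in $\eta$, $E_{N'}-\mu N'$ is a positive multiple of $N'(N'-3)$, and superstability excludes large $N'$. For small $\eta$, the only ground states of $H_\mu$ are thus $\Psi_1$ and $\Psi_2$. It follows that $T\chi_{ab}\to u_au_b/2$, and so $\chi_{21}/\chi_{11}\to u_2/u_1$, as $T\to0$.

By (29), $w_1/w_2\to1+(K-1)e_1^2$, which approaches $K$ for large $\Omega_R/\nu$. The first inequality in (15) would therefore be false if $K_1$ in (8) were replaced by any smaller constant independent of the drive.

## 8. Discussion

We have shown that simultaneous condensation and phase locking require neither isospin symmetry nor the Gaussian approximation. The temperature independence of the condensate ratio is exact at the isotropic point. Away from that point, Eq. (20) bounds the shift of the effective splitting linearly in the anisotropy.

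As an illustration, suppose that $v_{22}\le v_{12}\le v_{11}\le1.05\,v_{22}$, a spread similar to that of the $^{87}$Rb scattering lengths. Then $K_1=1.05$ and $K_2=1$. Since $|d\ln r_c/d\widetilde\Omega|\le1/\nu$, Eq. (20) gives

$$
1\le\frac{n_{22}}{r_0^2\,n_{11}}\le e^{0.05\,\lambda/\nu}.
$$

The interactions can only enrich the condensate in the less repulsive species. For $\nu\ge\lambda$ they change the ratio by at most $5.2\%$, throughout the condensed phase.

The bounds do not deteriorate as the condensate density tends to zero. If the transition is continuous, $n_{11}$, $n_{12}$ and $n_{22}$ therefore vanish with the same exponent. By (22), they are exactly zero above a finite temperature. For potentials satisfying (5), this rules out the crossover proposed in Ref. [8] for asymmetric mixtures.

There is also no lower limit on the temperature. The limit $T_r$ of Ref. [4] arises when the population of the upper dressed state is held fixed and the effective drive is adjusted until it vanishes. Our results cover every nonzero drive, but not that zero-field regime.

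Three limitations remain. First, the positive-temperature results are grand canonical. Second, condition (5) refers to the potentials themselves, and we have not derived a version in terms of scattering lengths alone. Third, the inequalities constrain the condensate whenever there is one, but do not prove that one forms. Proofs of condensation have recently been announced for one-component dilute gases [16]. We have not used them, and any extension of them to the mixture (1) would have to establish condensation for only one species.

## Appendix A. World-line representation

We adapt the standard construction [12] to two species. Write $\xi=(x,s)$. The kernel of $e^{\tau(\nabla^2/2m+B)}$ is the integral over a Brownian path and a species path flipping at rate $\nu$, with the positive weight $\exp\int(\mu_s+\nu)\,d\tau$. For several atoms, the Feynman–Kac formula multiplies these weights by $\exp(-\int U\,d\tau)$. In particular, the kernel of $e^{-\beta H_\mu}$ is nonnegative.

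The partition function is

$$
\Xi=\sum_N\frac1{N!}\sum_{\pi\in S_N}\int d\xi_1\cdots d\xi_N\;\big(\text{weight of }N\text{ lines }\xi_i\to\xi_{\pi(i)}\text{ of duration }\beta\big).
$$

It is finite by (2). Dividing the weights by $\Xi$ defines a probability measure on finite configurations of closed lines. This is the measure used in (9).

Now consider ${\rm Tr}\,[e^{-(\beta-\tau)H_\mu}\psi_a(x)e^{-\tau H_\mu}\psi_b^\dagger(0)]$ for $0<\tau<\beta$. It has the same expansion, with the same factor $1/N!$. There is one extra starting point $(0,b)$ at time $0$ and one extra end point $(x,a)$ at time $\tau$. The sum runs over all $(N+1)!$ matchings of starting points to end points.

Follow the line that leaves $(0,b)$. It passes through some number $k\ge0$ of the points $\xi_i$ before it reaches $(x,a)$. Integrating over these points joins the pieces into one open line of duration $\ell=\tau+k\beta$.

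The $k$ points can be chosen, in order, in $N!/(N-k)!$ ways. The remaining lines therefore carry the factor $1/(N-k)!$ and a sum over $S_{N-k}$, exactly as in $\Xi$. The interactions involving the open line add up to $\int_0^\ell W_{\tau'}\,d\tau'$, when each pair of points on the open line is assigned to the later of the two.

All weights are nonnegative, so the sums and integrals may be rearranged. Dividing by $\Xi$, and combining $\int_0^\beta d\tau\sum_{k\ge0}$ into $\int_0^\infty d\ell$, gives Eq. (9).
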